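\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ty}{\mathrm{typ}}
\newcommand{\at}{\mathrm{at}}
\DeclareMathOperator{\Hom}{Hom}
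\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\title[Equivalences of blocks]{Equivalences of blocks for general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the blocks of the BGG category $\cO$ for all general linear Lie superalgebras, both up to equivalence and up to derived equivalence. In particular, such a block is determined by its Cartan matrix. The classification rests on a property of modules induced from the even subalgebra, which also holds for the orthosymplectic and exceptional Lie superalgebras. These modules allow one to recover the classes of the Verma modules, up to sign, from the Euler form of a block.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about a family of representation categories is which of its blocks are equivalent. For the BGG category $\cO$ of a reductive Lie algebra the answer is known. Soergel \cite{So90} proved that a block depends only on its integral Weyl group and its singularity, and Coulembier \cite{Co20} determined all remaining coincidences. For the general linear Lie superalgebra $\gl(m|n)$, the irreducible characters in $\cO$ are known by \cite{Br03,CLW15,BLW17}. The classification of its blocks has, to our knowledge, remained open.

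Cheng, Mazorchuk and Wang \cite{CMW14} showed that every block for $\gl(m|n)$ is equivalent to an outer product of integral blocks. An integral block $\cO(\gamma,t)$ is specified by its degree of atypicality $t$ and its core, which is a finitely supported function $\gamma:\Z\to\Z$. Coulembier and Serganova \cite{CS17} recorded the classification as an open question, and discovered that $\gl(3|1)$ already has infinitely many inequivalent blocks. The closest earlier work is that of Brundan and Goodwin \cite{BG19}. They computed the Cartan numbers of the projective-injective modules, and deduced that an atypical integral block determines $t$, the ranks, and the function $|\gamma|$ up to translation and reflection. These invariants do not record the signs of the individual values of $\gamma$. They also obtained derived equivalences from \cite{CR08}, and put forward a conjectural classification.

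In this paper we solve the classification problem, along with its derived version. For $t,t'\ge1$ we prove that
\begin{align*}
\cO(\gamma,t)\simeq\cO(\gamma',t')&\iff t=t'\text{ and }\gamma'\circ\pi=\pm\gamma\text{ for an isometry $\pi$ of $\Z$},\\
D^b\cO(\gamma,t)\simeq D^b\cO(\gamma',t')&\iff t=t'\text{ and }\gamma'\circ\pi=\pm\gamma\text{ for a permutation $\pi$ of $\Z$}.
\end{align*}
Theorems~\ref{ThmAb} and~\ref{ThmDer} give the answers for arbitrary blocks, integral or not. No compatibility with gradings or highest weight structures is assumed. The equivalences themselves were known, and our contribution is that no other pairs of blocks are equivalent.

Our starting point is the method of Chen, Cheng and Coulembier \cite{CCC21}. They study projective and tilting modules through modules induced from the even subalgebra, which do not depend on the odd part of the Borel subalgebra and have explicit Verma flags. We apply these modules to the lattice spanned by the projective characters of a block. They show that the Verma classes are, up to sign, the unit vectors of the dual lattice inside a Hilbert space completion. Hence a derived equivalence induces a signed bijection between Verma modules, in the spirit of Brou\'e's perfect isometries \cite{Bro90}. For $\gl(m|n)$ we show that this bijection preserves certain lines of atypical weights, and we read off the core from the way in which these lines meet. The first step also applies to the orthosymplectic and exceptional Lie superalgebras, but we do not classify their blocks.

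The paper is arranged as follows. Section~\ref{SecPrel} fixes notation and lists the known equivalences. In Section~\ref{SecEuler} we recover the Verma classes from the Euler form, and in Section~\ref{SecLines} we recover the lines. Section~\ref{SecAb} contains the classification up to equivalence. Finally, Section~\ref{SecDer} treats derived equivalence, where the typical factors of a block require an additional argument with centres.

\section{Preliminaries}\label{SecPrel}

We work over $\C$, and all equivalences are $\C$-linear. A {\bf derived equivalence} is a triangle equivalence of bounded derived categories.

\subsection{Category $\cO$}\label{SecO}
Let $\g$ be a finite direct sum of Lie superalgebras from the list
$$\gl(m|n),\quad \mathfrak{osp}(m|2n),\quad D(2|1,\zeta),\quad G(3),\quad F(3|1).$$
Fix Cartan and Borel subalgebras $\h\subset\fb_\oa$ of $\g_\oa$, and a Borel subalgebra $\fb$ of $\g$ with even part $\fb_\oa$. This gives positive roots $\Phi^+_\oa\sqcup\Phi^+_\ob$ and a Weyl vector $\rho$.

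The category of finitely generated weight supermodules on which $\fb_\oa$ acts locally finitely, with even morphisms, is a direct sum of two subcategories exchanged by the parity shift. We let $\cO$ be one of them, so that the parity of a weight vector is a function of its weight, and we omit parities. We write $\Delta(\la)$ for the Verma module of highest weight $\la-\rho$, $L(\la)$ for its simple top and $P(\la)$ for the projective cover of $L(\la)$. The character
\begin{equation}\label{eqch}
\ch\Delta(\la)=e^\la\prod_{\alpha\in\Phi^+_\ob}(e^{\alpha/2}+e^{-\alpha/2})\prod_{\alpha\in\Phi^+_\oa}(e^{\alpha/2}-e^{-\alpha/2})^{-1}
\end{equation}
depends on $\fb_\oa$, but not on $\fb$. It is also the character of the costandard module.

We use the following facts from \cite[\S 3.2]{CCC21}. The category $\cO$ is a highest weight category, with objects of finite length and enough projectives and injectives. Its projective objects are the direct summands of the modules $\Ind Q=U(\g)\otimes_{U(\g_\oa)}Q$, for $Q$ projective in category $\cO$ of $\g_\oa$. By BGG reciprocity, every projective $P$ satisfies
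\begin{equation}\label{eqBGG}
(P:\Delta(\la))=\dim\Hom(P,\Delta(\la)).
\end{equation}

\subsection{Blocks for general linear Lie superalgebras}\label{SecGL}
For $\gl(m|n)$ we write a weight $\sum a_i\ep_i-\sum b_j\delta_j$ as $(a|b)$, and we call $a$ its {\bf top row} and $b$ its {\bf bottom row}. The weight is {\bf integral} if all entries are integers. This agrees with the usual convention up to a twist by a one-dimensional module. The {\bf core} and the {\bf degree of atypicality} of an integral weight are
$$\gamma(x)=|\{i\,|\,a_i=x\}|-|\{j\,|\,b_j=x\}|,\qquad t=m-\sum_{x\in\Z}\max(\gamma(x),0).$$
Two integral weights label simple modules in the same block if and only if they have the same core \cite[Theorem~3.12]{CMW14}. We denote this block by $\cO(\gamma,t)$. Note that $(\gamma,t)$ determines $m$ and $n$.

The integral blocks for $\g=\bigoplus_{c=1}^r\gl(m_c|n_c)$ are the outer products
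\begin{equation}\label{eqprod}
\cB=\cO(\gamma_1,t_1)\boxtimes\cdots\boxtimes\cO(\gamma_r,t_r).
\end{equation}
The indecomposable projectives of $\cB$ are the outer tensor products of those of the factors, and the morphism spaces between them are the corresponding tensor products. So, up to equivalence, $\cB$ depends only on the equivalence classes of its factors.

\begin{df}
The block \eqref{eqprod} is {\bf reduced} if, for every $c$ with $t_c=0$, the function $\gamma_c$ is non-negative and is non-zero at two or more points. We then write $\cB=\cB_\ty\boxtimes\cB_\at$, where $\cB_\ty$ collects the {\bf typical} factors ($t_c=0$) and $\cB_\at$ the {\bf atypical} ones ($t_c\ge1$).

We write $(\gamma,t)\sim(\gamma',t')$ if $t=t'$ and $\gamma'\circ\pi=\pm\gamma$ for some permutation $\pi$ of $\Z$. We write $(\gamma,t)\approx(\gamma',t')$ if moreover $\pi$ can be chosen of the form $x\mapsto\pm x+d$.
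\end{df}

Thus $\cB_\ty$ is a block for a reductive Lie algebra. An empty product is the category of finite-dimensional vector spaces.

To treat all factors at once, we give each position in a weight of $\g$ the {\bf colour} $c$ of its summand. Entries of colour $c$ are taken from a separate copy $\Z_c$ of $\Z$, so equal entries have equal colours. We regard the $\gamma_c$ as one function $\gamma$ on $X=\bigsqcup_c\Z_c$, and we set $t=\sum_ct_c$.

For $k\in X$ we have biadjoint exact translation functors $F_k$ and $E_k$, see \cite{Br03,BLW17}. They preserve projective modules. The module $F_k\Delta(\la)$ has a Verma flag with one section for each way of changing a top entry $k$ of $\la$ to $k+1$, or a bottom entry $k+1$ to $k$. The reverse changes describe $E_k\Delta(\la)$.

\subsection{Known equivalences}

\begin{prop}\label{PropKnown}
\begin{enumerate}[(i)]
\item Every block of $\cO$ for $\gl(m|n)$ is equivalent to a reduced block.
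\item If $(\gamma,t)\approx(\gamma',t')$, then $\cO(\gamma,t)\simeq\cO(\gamma',t')$.
\item Replacing one $(\gamma_c,t_c)$ in \eqref{eqprod} by a $\sim$-equivalent pair yields a derived equivalent block.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Theorem~3.10]{CMW14}, a block is equivalent to the product \eqref{eqprod} obtained by sorting the entries of a weight by their classes in $\C/\Z$. A typical factor is equivalent to a block for its even subalgebra \cite{Go02}. A block for $\gl(k)$ in which all entries are equal is the category of vector spaces, and can be dropped. This gives (i).

For (ii), we use tensoring with powers of the Berezinian, the automorphism which preserves $\fb_\oa$ and acts on weights as $-w_0$, and the isomorphism $\gl(m|n)\cong\gl(n|m)$. By \eqref{eqch}, these replace $\gamma(x)$ by $\gamma(x-d)$, $\gamma(-x)$ and $-\gamma(-x)$, respectively.

The functors $E_k,F_k$ form an $\mathfrak{sl}_2$-categorification \cite[Theorem~3.10]{BLW17}. By \cite[Theorem~6.4]{CR08}, the Rickard complex then gives a derived equivalence between blocks whose cores differ by exchanging the values at $k$ and $k+1$. Since cores have finite support, (iii) follows from this and (ii).
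\end{proof}

\section{Verma modules and the Euler form}\label{SecEuler}

In this section $\g$ is as in Section~\ref{SecO}. For a block $\cB$ of $\cO$, let $\La$ be the set of weights $\la$ with $L(\la)\in\cB$. Let $\Z[\La]$ be the lattice with orthonormal basis $\{[\la]\,|\,\la\in\La\}$. To $M\in\cB$ with a Verma flag we assign
$$[M]=\sum_{\la\in\La}(M:\Delta(\la))\,[\la].$$
The classes $[P(\la)]$ are linearly independent, by unitriangularity. We denote their $\Z$-span by $K(\cB)\subset\Z[\La]$. By \eqref{eqBGG}, we have
$$\langle[P],[Q]\rangle=\dim\Hom(P,Q)$$
for projective $P$ and $Q$. So $K(\cB)$ is the Grothendieck group of the category of perfect complexes, equipped with its Euler form. Primed symbols always refer to a second block $\cB'$, possibly for a different Lie superalgebra.

\begin{thm}\label{ThmVerma}
\begin{enumerate}[(i)]
\item A derived equivalence between $\cB$ and $\cB'$ induces an isometry of $K(\cB)$ onto $K(\cB')$.
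\item Every isometry $\phi$ of $K(\cB)$ onto $K(\cB')$ is the restriction of a map $[\la]\mapsto\pm[\sigma\la]$, for a bijection $\sigma:\La\to\La'$.
\end{enumerate}
\end{thm}

The proof uses two lemmas. We let $\ell^2(\La)$ be the real Hilbert space completion of $\R\otimes\Z[\La]$.

\begin{lem}\label{LemDual}
Let $f\in\ell^2(\La)$.
\begin{enumerate}[(i)]
\item If $\langle f,K(\cB)\rangle=0$, then $f=0$.
\item We have $\langle f,K(\cB)\rangle\subset\Z$ if and only if $f\in\Z[\La]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\la\in\h^*$, let $M_\la$ be obtained by applying $\Ind$ to the Verma module for $\g_\oa$ of highest weight $\la-\rho$. As in the proof of \cite[Theorem~3.5]{CCC21}, we have
$$M_\la\cong\Ind_{\fb}^{\g}\Ind_{\fb_\oa}^{\fb}\C_{\la-\rho}.$$
So $M_\la$ has a Verma flag with one section $\Delta(\la+\sum_{\alpha\in S}\alpha)$ for each subset $S\subset\Phi^+_\ob$. Category $\cO$ for $\g_\oa$ has finite global dimension, and $\Ind$ is exact and preserves projectives. Hence $M_\la$ has finite projective dimension, and the class of its component in $\cB$ lies in $K(\cB)$.

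View $f$ as a function on $\h^*$ which is zero outside $\La$. For a function $g$ from $\h^*$ to an abelian group, set $(D_\alpha g)(\la)=g(\la)+g(\la+\alpha)$ and $D=\prod_{\alpha\in\Phi^+_\ob}D_\alpha$. The pairing of $f$ with the class just constructed is $(Df)(\la)$.

Now let $g$ take values in $\R$ or $\R/\Z$, and write $|\cdot|$ for the distance to $0$. Say that $g$ vanishes at infinity if $\{\la\,|\,|g(\la)|>\varepsilon\}$ is finite for every $\varepsilon>0$. Each $D_\alpha$ preserves this property. If $D_\alpha g=0$, then $|g|$ is constant on each infinite set $\la+\Z\alpha$. Thus $D_\alpha$, and hence $D$, is injective on functions that vanish at infinity.

In (i) we have $Df=0$, so $f=0$. In (ii), assume $\langle f,K(\cB)\rangle\subset\Z$. Then $D$ annihilates the reduction of $f$ modulo $\Z$. So $f$ is integer-valued, and therefore finitely supported. The converse is clear.
\end{proof}

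An atypical block has infinitely many simple objects, so some care is needed to see that perfect complexes are intrinsic. The following is a variant of Happel's characterisation \cite{Ha91}.

\begin{lem}\label{LemPerf}
An object $M$ of $D^b(\cB)$ is perfect if and only if there is an object $M'$ such that $\Hom(Y,M')=0$ implies $\Hom(M,Y)=0$, for all $Y\in D^b(\cB)$.
\end{lem}
\begin{proof}
Let $M$ be a bounded complex of projectives $P^i$. Let $I^i$ be the injective hull of the top of $P^i$, and set $M'=\bigoplus_iI^i[-i]$. If $\Hom(Y,M')=0$, then $H^i(Y)$ has no composition factor in common with the top of $P^i$. So $\Hom(P^i[-i],Y)=0$ for all $i$, which implies $\Hom(M,Y)=0$.

Conversely, suppose that $M'$ exists. Since it is bounded, there is $i_0$ with $\Hom(N[i],M')=0$ for all $N\in\cB$ and $i\ge i_0$. Then $\Hom(M,N[i])=0$ for all such $N$ and $i$. So the minimal projective resolution of $M$ is bounded.
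\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmVerma}]
By Lemma~\ref{LemPerf}, a derived equivalence restricts to an equivalence of the categories of perfect complexes, which gives (i).

By Lemma~\ref{LemDual}(i), $K(\cB)$ spans a dense subspace of $\ell^2(\La)$, and likewise for $\cB'$. So $\phi$ extends to an isometry of $\ell^2(\La)$ onto $\ell^2(\La')$. By Lemma~\ref{LemDual}(ii), the extension maps $\Z[\La]$ onto $\Z[\La']$. The vectors of norm one in $\Z[\La]$ are the $\pm[\la]$, which proves (ii).
\end{proof}

\begin{cor}
The Cartan matrix of a block determines its matrix of multiplicities $(P(\kappa):\Delta(\la))$, up to a permutation of the Verma modules.
\end{cor}
\begin{proof}
A bijection of simple modules which preserves Cartan numbers gives an isometry sending projective classes to projective classes. All signs in Theorem~\ref{ThmVerma}(ii) are then positive, since $(P(\la):\Delta(\la))=1$.
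\end{proof}

\section{Lines of atypical weights}\label{SecLines}

For the rest of the paper, $\cB$ and $\cB'$ are reduced blocks as in Section~\ref{SecGL}.

\subsection{Some combinatorial definitions}
A {\bf pair} of $\la=(a|b)\in\La$ is a couple of positions $(i,j)$ with $a_i=b_j$. It determines the {\bf line}
$$\ell=\la+\Z(\ep_i-\delta_j)\subset\La,$$
along which these two entries vary together. If they have colour $c$, we say that $\ell$ has colour $c$. For $x\in\Z_c$ we write $\ell(x)$ for the point of $\ell$ at which both equal $x$.

A {\bf matching} of $\la$ is a maximal set of pairs with no position in common. It contains $t_c$ pairs of colour $c$. The unmatched entries consist of $|\gamma(x)|$ copies of each $x\in X$. These lie in the top row if $\gamma(x)>0$ and in the bottom row if $\gamma(x)<0$. Varying the $t$ matched values independently gives a subset of $\La$, which we call a {\bf grid} and identify with $\Z^t$. A {\bf box} is a subset of a grid of the form $\prod_{s=1}^t\{x_s,y_s\}$, with $x_s\ne y_s$.

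A weight is {\bf generic} if it has exactly $t$ pairs. Equivalently, its matched values are distinct and lie outside $\supp\gamma$. A generic weight lies in a unique grid, and on exactly $t$ lines. We denote the set of generic weights by $\La^\circ$. A box is {\bf generic} if it is contained in $\La^\circ$, which means that the $2t$ values $x_s,y_s$ are distinct and outside $\supp\gamma$. A line $\ell$ is {\bf generic} if $\ell^\circ:=\ell\cap\La^\circ$ is not empty.

Let $\ell$ be a generic line of colour $c$. It lies in a unique grid, and it has finitely many non-generic points. They are of two kinds:
\begin{itemize}
\item the {\bf core points} $\ell(p)$, for $p\in\supp\gamma_c$;
\item the $t_c-1$ {\bf collision points} $\ell(x)$, where $x$ is the value of one of the other matched pairs of colour $c$.
\end{itemize}

\begin{thm}\label{ThmLines}
Let $\phi$ be an isometry of $K(\cB)$ onto $K(\cB')$, and let $\sigma$ be as in Theorem~\ref{ThmVerma}.
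\begin{enumerate}[(i)]
\item We have $t=t'$ and $\sigma(\La^\circ)=\La'^\circ$, and $\sigma$ induces a bijection between the sets of generic lines.
\item Let $\ell$ be a generic line of colour $c$, and let $\ell'=\sigma(\ell)$ have colour $c'$. Define the permutation $\pi$ of $\Z$ by $\sigma(\ell(x))=\ell'(\pi(x))$. Then $t_c=t'_{c'}$ and $\gamma'_{c'}\circ\pi=\pm\gamma_c$.
\end{enumerate}
\end{thm}

\subsection{Characters of projective modules}
For $\la=(a|b)$, set $v_\la=(-1)^{\sum b_j}[\la]$. For $u\in\Z[\La]$, we write $u(\la)$ for the coefficient of $v_\la$, and $\supp u$ for the set of $\la$ with $u(\la)\ne0$. We abbreviate $\supp[P]$ to $\supp P$.

The relation between projective characters and traceless tensors which underlies the next two lemmas is due to Hoyt, Penkov and Serganova \cite{HPS19}. We prove what we need directly.

\begin{lem}\label{LemTel}
Let $\ell$ be a line and $P\in\cB$ a projective module. There is a finitely supported function $\nu:\Z\to\N$ with
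$$(P:\Delta(\ell(x)))=\nu(x)+\nu(x-1).$$
In particular, $\sum_{\la\in\ell}u(\la)=0$ for all $u\in K(\cB)$.
\end{lem}
\begin{proof}
Let $\alpha=\ep_i-\delta_j$ be the direction of $\ell$. Choose a Borel subalgebra $\tilde\fb$ with even part $\fb_\oa$ for which $\alpha$ is simple, and let $\tilde\rho$ be its Weyl vector. For $\la\in\ell$ we have $(\la-\tilde\rho,\alpha)=0$. So $\la-\tilde\rho$ defines a one-dimensional module over $\tilde\fb\oplus\g^{-\alpha}$, and we let $N(\la)\in\cO$ be the induced $\g$-module.

As \eqref{eqch} does not depend on the Borel subalgebra, we have
$$\ch\Delta(\la)=\ch N(\la)+\ch N(\la-\alpha).$$
By \eqref{eqBGG}, the function $\nu(x)=\dim\Hom(P,N(\ell(x)))$ satisfies the required equation. It is finitely supported because the left-hand side is. The last claim follows since the sign in the definition of $v_\la$ alternates along $\ell$.
\end{proof}

\begin{lem}\label{LemBox}
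Every non-zero $u\in K(\cB)$ satisfies $|\supp u|\ge2^t$. The supports of size $2^t$ are precisely the generic boxes.
\end{lem}
\begin{proof}
Consider a non-zero finitely supported function on $\Z^t$ whose sum along each coordinate line is zero. We claim that its support has at least $2^t$ points, with equality only for a box. Indeed, at least two of the slices with fixed last coordinate are non-zero. If exactly two are, they are negatives of each other. So the claim follows by induction on $t$.

By Lemma~\ref{LemTel}, the claim applies to the restriction of $u$ to any grid which meets $\supp u$. This proves the bound, and shows that a support of size $2^t$ is a box in a grid $G$. Suppose that a point $\la$ of this box has a pair $(i,j)$ outside the matching of $G$. The root $\ep_i-\delta_j$ is not in the span of the roots of the matching, so its line meets $G$ only in $\la$. The sum of $u$ over this line is then non-zero, a contradiction. Hence the box is generic.

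It remains to realise every generic box. Let $K$ be the sum of the lattices $K(-)$ over all integral blocks for $\g$. Identify $v_{(a|b)}$ with $\bigotimes_iv_{a_i}\otimes\bigotimes_jv^*_{b_j}$, where the $v_x$ form the standard basis of the natural module for $\bigoplus_c\gl(\Z_c)$. Then $F_k$ and $E_k$ act as the matrix units $\mathsf e_{k+1,k}$ and $\mathsf e_{k,k+1}$, and they preserve $K$. Taking commutators, we see that $K$ is stable under $\mathsf e_{yx}$ for all $x\ne y$ of the same colour. Furthermore, $v_\kappa\in K$ if $\kappa$ has no pairs, since the block of $\kappa$ is finite and its decomposition matrix is unitriangular.

Let $\prod_s\{x_s,y_s\}$ be a generic box, with matching $\{(i_s,j_s)\}$. Let $\kappa$ have top entry $x_s$ at $i_s$, bottom entry $y_s$ at $j_s$, and the same unmatched entries as the box. Then $\kappa$ has no pairs. We have
$$\mathsf e_{yx}(v_x\otimes v_y^*)=v_y\otimes v_y^*-v_x\otimes v_x^*,$$
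and $x_s,y_s$ occur nowhere else in $\kappa$. So $\prod_s\mathsf e_{y_sx_s}\,v_\kappa$ is an element of $K\cap\Z[\La]=K(\cB)$ whose support is the given box.
\end{proof}

\subsection{Recovering the core}

\begin{proof}[Proof of Theorem~\ref{ThmLines}]
Since $\supp\phi(u)=\sigma(\supp u)$, Lemma~\ref{LemBox} shows that $t=t'$ and that $\sigma$ induces a bijection between generic boxes. Their union is $\La^\circ$, so $\sigma(\La^\circ)=\La'^\circ$. We may now assume $t\ge1$.

{\bf Step 1: collinear generic weights.} Let $\la\ne\kappa$ be generic. We claim that they lie on a line if and only if they lie in a generic box and the intersection of all generic boxes containing both is $\{\la,\kappa\}$. If they lie on a line, they differ in one coordinate of their grid. We can then choose two such boxes with different new values in all other coordinates. If they lie in one grid and differ in $k\ge2$ coordinates, then every box containing both contains the $2^k$ points of the sub-box that they span. This proves the claim, so $\sigma$ and $\sigma^{-1}$ preserve collinearity of generic weights.

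If $\la\ne\kappa$ lie in $\ell^\circ$, then $\ell^\circ$ consists of $\la$, $\kappa$ and the generic weights collinear with both. Hence there is a bijection $\ell\mapsto\ell'$ of generic lines with $\sigma(\ell^\circ)=\ell'^\circ$.

Moreover, two generic weights lie in one grid if and only if they are joined by a chain of generic weights in which consecutive members are collinear. Indeed, within a grid we can change the coordinates one at a time, passing through unused values. So two generic lines lie in one grid if and only if the corresponding lines for $\cB'$ do.

{\bf Step 2: we have $\sigma(\ell)=\ell'$.} Write $\phi(v_\la)=\varepsilon_\la v_{\sigma\la}$. Let $g:\La\to\Z$ be equal to $\varepsilon_\la$ if $\sigma\la\in\ell'$, and to $0$ otherwise. By Lemma~\ref{LemTel} for $\cB'$,
\begin{equation}\label{eqg}
\sum_\la g(\la)u(\la)=0\qquad\text{for all }u\in K(\cB).
\end{equation}
The support of $g$ consists of $\ell^\circ$ and finitely many non-generic weights. Given $\la\ne\kappa$ in $\ell^\circ$, take $u\in K(\cB)$ whose support is a generic box containing both. This box meets $\ell$ and $\supp g$ only in $\la$ and $\kappa$. So $u(\la)=-u(\kappa)\ne0$, and \eqref{eqg} gives $g(\la)=g(\kappa)$. Thus $g$ has a constant value $\varepsilon$ on $\ell^\circ$.

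Let $1_\ell$ be the indicator function of $\ell$. Then $g-\varepsilon1_\ell$ is finitely supported and satisfies \eqref{eqg}. By Lemma~\ref{LemDual}(i) it is zero. Hence $\sigma^{-1}(\ell')=\ell$, which completes the proof of (i).

{\bf Step 3: absolute values.} Let $(i,j)$ be the direction of $\ell$. Through a collision point of $\ell$ passes a second generic line in the grid of $\ell$, namely the one along which the other colliding pair varies.

Now consider a core point $\ell(p)$, say with $\gamma(p)>0$. Its pairs are the $\gamma(p)+1$ pairs $(i',j)$ with $a_{i'}=p$, and the $t-1$ other pairs of the matching. The lines of the first kind are generic. They lie in different grids, as their directions share the position $j$. The lines of the second kind are not generic, as $p$ occurs in both rows of all their points. The case $\gamma(p)<0$ is symmetric.

So a non-generic point of $\ell$ is a collision point exactly when it lies on a second generic line in the grid of $\ell$. By Step 1, $\sigma$ therefore matches the collision points of $\ell$ and $\ell'$, and also their core points. Counting collision points gives $t_c=t'_{c'}$. Counting generic lines through core points gives $|\gamma'_{c'}\circ\pi|=|\gamma_c|$.

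{\bf Step 4: signs.} Let $p\ne q$ be in $\supp\gamma_c$. Choose generic lines $\ell_1\ni\ell(p)$ and $\ell_2\ni\ell(q)$, both different from $\ell$. We claim that $\gamma(p)\gamma(q)<0$ if and only if some generic line $\ell_3\ne\ell$ contains a core point of $\ell_1$ and a core point of $\ell_2$. The latter condition is preserved by $\sigma$, so the claim implies (ii).

Encode a generic line by the array obtained from any of its points by replacing the two varying entries by $*$. A {\em move} exchanges one $*$ with an entry from $\supp\gamma_c$ in the same row. By Step 3, the generic lines through the core points of a given generic line of colour $c$ are that line itself and those obtained from it by one move.

If $\gamma(p)\gamma(q)<0$, the moves from $\ell$ to $\ell_1$ and to $\ell_2$ take place in different rows. Performing both gives $\ell_3$.

Suppose instead that both take place in the same row, say the top one. At position $i$, the array of $\ell_1$ has entry $p$ and the array of $\ell_2$ has entry $q$. Let $\ell_3$ be at most one move away from each. Its entry at $i$ lies in $\{p,*\}\cap\{q,*\}$, so it is $*$. Then the move from $\ell_1$ to $\ell_3$ undoes the move from $\ell$ to $\ell_1$, and $\ell_3=\ell$.
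\end{proof}

\begin{cor}\label{CorIso}
If $K(\cB)$ and $K(\cB')$ are isometric, there is a bijection $c\mapsto c'$ between the atypical factors of $\cB$ and $\cB'$ with $(\gamma_c,t_c)\sim(\gamma'_{c'},t'_{c'})$.
\end{cor}
\begin{proof}
Fix $\la\in\La^\circ$, and label each of the $t$ lines through $\la$ by the $\sim$-class of $(\gamma_c,t_c)$, where $c$ is its colour. By Theorem~\ref{ThmLines}, $\sigma$ is a label-preserving bijection onto the lines through $\sigma\la$. A factor $c$ contributes exactly $t_c$ lines, and $t_c$ is determined by the label. So each label belongs to equally many atypical factors of $\cB$ and $\cB'$.
\end{proof}

\section{Classification up to equivalence}\label{SecAb}

Write $\La=\La_\ty\times\La_\at$, according to $\cB=\cB_\ty\boxtimes\cB_\at$. The finite set $\La_\ty$ is a Weyl group orbit, and carries the Bruhat order.

\begin{thm}\label{ThmAb}
For reduced blocks $\cB$ and $\cB'$, the following are equivalent.
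\begin{enumerate}
\item The categories $\cB$ and $\cB'$ are equivalent.
\item The Cartan matrices of $\cB$ and $\cB'$ agree, up to relabelling the simple modules.
\item The posets $\La_\ty$ and $\La'_\ty$ are isomorphic, and there is a bijection $c\mapsto c'$ between the atypical factors with $(\gamma_c,t_c)\approx(\gamma'_{c'},t'_{c'})$.
\end{enumerate}
\end{thm}

By Proposition~\ref{PropKnown}(i), this covers all blocks for all $\gl(m|n)$. The condition on the posets concerns only Lie algebras. Coulembier \cite{Co20} proved that two blocks of $\cO$ for reductive Lie algebras are equivalent if and only if their Bruhat posets are isomorphic, and he determined when this happens.

We first establish two lemmas. For each colour $c$, fix a non-empty finite interval $\Omega_c\subset\Z_c$ containing $\supp\gamma_c$. Call a generic weight with matched values $x_1,\dots,x_t$ {\bf sparse} if the sets $\{x_s,x_s+1\}$ are disjoint from each other and from all $\Omega_c$. Sparse weights clearly exist.

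\begin{lem}\label{LemAdj}
Let $\ell$ be a line of colour $c$ through a sparse weight, and let $k,k+1\in\Omega_c$. There is a projective module $P\in\cB$ with
$$\ell\cap\supp P=\{\ell(k),\ell(k+1)\}.$$
\end{lem}
\begin{proof}
Let $x_2,\dots,x_t$ be the matched values which are constant along $\ell$. We modify $\ell(k)$ in two steps. First we change every top entry $k+1$ to $k$ and every bottom entry $k$ to $k+1$. Let $d$ be the number of entries changed. Then, for each $s\ge2$, we change the bottom entry $x_s$ to $x_s+1$. The resulting weight $\kappa$ has no pairs. Set
$$P=F_k^d\,F_{x_2}\cdots F_{x_t}\,P(\kappa).$$
This module is projective. Undoing the changes shows that $\Delta(\ell(k))$ occurs in it. Each functor alters the core by a fixed amount, so $P$ lies in a single block, which must be $\cB$.

All weights in $\supp P(\kappa)$ are obtained from $\kappa$ by permuting entries within rows. None of the functors that we applied changes the number of top entries in $\{k,k+1\}$. So this number is constant on $\supp P$, and $\ell(x)\in\supp P$ forces $x\in\{k,k+1\}$. By Lemma~\ref{LemTel}, the set $\ell\cap\supp P$ cannot be a single point.
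\end{proof}

\begin{lem}\label{LemConn}
Two distinct generic weights have the same image in $\La_\ty$ if and only if they are joined by a chain of generic lines in which consecutive lines meet.
\end{lem}
\begin{proof}
The image in $\La_\ty$ is constant along lines. For the converse, by moving within a grid we may assume that the two weights have the same set of matched values. They then differ by rearranging entries within the rows of the atypical factors.

Let $\la$ be generic, with a pair $(i,j)$ of value $x$ and corresponding line $\ell$. Let $i'\ne i$ be a top position of the same colour, with entry $y$. Then $(i',j)$ is a pair of $\ell(y)$. Its line contains the generic weight obtained from $\la$ by exchanging the top entries $x$ and $y$. The same argument applies to the bottom row. Exchanges of $x$ with arbitrary entries generate all rearrangements of a row of this colour, which concludes the proof.
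\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAb}]
Clearly (1) implies (2). By Proposition~\ref{PropKnown}(ii) and the result of \cite{Co20} quoted above, (3) implies (1).

Assume (2). We obtain an isometry $\phi$ which matches the classes of indecomposable projective modules. Let $\sigma$ be the associated bijection. Then $\sigma$ and $\sigma^{-1}$ send supports of projective modules to supports of projective modules, and they preserve indecomposability.

Let $\ell$ be a line through a sparse weight $\la$, and let $c$, $c'$, $\ell'$ and $\pi$ be as in Theorem~\ref{ThmLines}(ii). Take $k,k+1\in\Omega_c$. By Lemma~\ref{LemAdj}, there is a projective module in $\cB'$ whose support meets $\ell'$ exactly in $\ell'(\pi(k))$ and $\ell'(\pi(k+1))$. Apply Lemma~\ref{LemTel} to this module. For any $x$ with $\nu(x)>0$, both $\ell'(x)$ and $\ell'(x+1)$ lie in its support. Hence $|\pi(k+1)-\pi(k)|=1$.

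Since $\pi$ is injective, it agrees on $\Omega_c$ with a map $x\mapsto\pm x+d$. As $\gamma'_{c'}\circ\pi=\pm\gamma_c$ and $\supp\gamma_c\subset\Omega_c$, we get $(\gamma_c,t_c)\approx(\gamma'_{c'},t'_{c'})$. This holds for each of the $t$ lines through $\la$. The counting argument of Corollary~\ref{CorIso}, with $\approx$ in place of $\sim$, now gives the bijection in (3).

By Theorem~\ref{ThmLines}(i) and Lemma~\ref{LemConn}, the restriction of $\sigma$ to $\La^\circ=\La_\ty\times\La^\circ_\at$ descends to a bijection $\bar\sigma:\La_\ty\to\La'_\ty$. An indecomposable projective in $\cB$ has the form $P=P(\kappa)\boxtimes Q$, with $\kappa\in\La_\ty$. The image of $\La^\circ\cap\supp P$ in $\La_\ty$ is either empty or equal to $\supp P(\kappa)$. The latter occurs when the top of $Q$ is labelled by a generic weight.

By the BGG theorem \cite[Chapter~5]{Hu08}, we have $\supp P(\kappa)=\{\mu\,|\,\mu\ge\kappa\}$. So $\bar\sigma$ matches the principal upper sets of the two posets. Now $\kappa\le\mu$ holds if and only if every principal upper set containing $\kappa$ contains $\mu$. Hence $\bar\sigma$ is an isomorphism of posets.
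\end{proof}

\begin{ex}
Consider the blocks for $\gl(3|3)$ with $t=1$ whose cores take the values
$$(1,1,-1,-1),\qquad(1,-1,1,-1),\qquad(1,-1,-1,1)$$
on $\{1,2,3,4\}$ and vanish elsewhere. They have the same function $|\gamma|$, and they are derived equivalent by Proposition~\ref{PropKnown}(iii). By Theorem~\ref{ThmAb}, no two of them are equivalent.
\end{ex}

\section{Classification up to derived equivalence}\label{SecDer}

\begin{thm}\label{ThmDer}
Two reduced blocks $\cB$ and $\cB'$ are derived equivalent if and only if there is a bijection $c\mapsto c'$ between all their factors with $(\gamma_c,t_c)\sim(\gamma'_{c'},t'_{c'})$.
\end{thm}

For blocks without typical factors, this already follows from Theorem~\ref{ThmVerma}(i), Corollary~\ref{CorIso} and Proposition~\ref{PropKnown}(iii). The lattice of a typical block is $\Z[\La]$ and records only the number of simple modules. We therefore treat the typical factors by means of the centre.

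\subsection{Centres}
Let $Z(\cB)$ be the endomorphism algebra of the identity functor of $\cB$. It is a derived invariant. Indeed, by Lemma~\ref{LemPerf}, a derived equivalence identifies the indecomposable projectives of $\cB'$ with a tilting subcategory of the perfect complexes over $\cB$. By \cite[\S 9.2]{Ke94}, there is then an equivalence of the unbounded derived categories given by a complex of bimodules. Such an equivalence identifies the centres, as in \cite{Ri91}.

Since $\cB_\ty$ is the module category of a finite-dimensional algebra, we have
\begin{equation}\label{eqZ}
Z(\cB)\cong Z(\cB_\ty)\otimes Z(\cB_\at).
\end{equation}

\begin{lem}\label{LemNil}
The algebra $Z(\cB_\at)$ has a nilpotent ideal of codimension one.
\end{lem}
\begin{proof}
As $\cB_\at$ is indecomposable, a central element acts on all simple modules by the same scalar. The elements for which this scalar is zero form an ideal of codimension one, and they map every module into its radical. So it suffices to bound the lengths of the indecomposable projectives.

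Each of them is a summand of $\Ind Q$, for an indecomposable projective $\g_\oa$-module $Q$. As a $\g_\oa$-module, $\Ind Q$ is the tensor product of $Q$ with the exterior algebra of $\g_\ob$. For a fixed reductive Lie algebra, the lengths of the Verma modules and of the Verma flags of indecomposable projectives are bounded. This gives the required bound.
\end{proof}

For finite-dimensional local algebras the next lemma is known, see \cite{Ho87}. The counting argument in its proof is due to Lov\'asz \cite{Lo67}.

\begin{lem}\label{LemCancel}
Let $Z$ be a commutative algebra with a nilpotent ideal $\mathfrak m$ of codimension one. If $C$ and $C'$ are finite-dimensional commutative algebras with $C\otimes Z\cong C'\otimes Z$, then $C\cong C'$.
\end{lem}
\begin{proof}
For a commutative algebra $A$, let $\Gamma(A)$ be the ideal of all $a$ with $\dim Aa<\infty$. Expanding in a basis of $C$ shows that $\Gamma(C\otimes Z)=C\otimes\Gamma(Z)$. So the given isomorphism descends to one with $Z/\Gamma(Z)$ in place of $Z$. If $\dim Z=\infty$, then $\Gamma(Z)$ is a proper ideal containing the last non-zero power of $\mathfrak m$. By induction on the nilpotency degree of $\mathfrak m$, we may thus assume $\dim Z<\infty$.

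For fixed dimensions, the assertion is a first-order statement about the ground field. By the Lefschetz principle, it suffices to prove it over each $\overline{\mathbb F}_p$, and hence over finite fields. There, for every finite commutative algebra $T$, the numbers of algebra homomorphisms satisfy
$$|\Hom(C,T)|\,|\Hom(Z,T)|=|\Hom(C',T)|\,|\Hom(Z,T)|.$$
The factor $|\Hom(Z,T)|$ is non-zero, because $Z/\mathfrak m$ is the ground field. So $C$ and $C'$ have equally many homomorphisms to every $T$. Sorting these by their images, we see by induction on $|T|$ that they have equally many surjections onto every $T$. Taking $T=C'$ gives a surjection $C\to C'$, and the dimensions are equal.
\end{proof}

\subsection{Partial coinvariant algebras}
Let $\mu=(\mu_1,\dots,\mu_s)$ be a partition of $k$ with $s\ge2$ non-zero parts. Let $C_\mu$ be the commutative algebra generated by the coefficients of monic polynomials $f_i(z)$ of degree $\mu_i$, subject to
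$$f_1(z)\cdots f_s(z)=z^k.$$
We grade it by placing the coefficient of $z^{\mu_i-d}$ in $f_i$ in degree $d$. By \cite{So90}, $C_\mu$ is the centre of the block $\cO(\gamma,0)$ for $\gl(k)$, where $\mu$ lists the non-zero values of $\gamma$.

We must recover the partitions from a tensor product of such algebras without being given its grading. Rigidity results of the following kind are known for cohomology rings of homogeneous spaces, see \cite{ST87}. We give a direct proof. Let $E$ be the Euler derivation of $C_\mu$, which multiplies a homogeneous element by its degree.

\begin{lem}\label{LemDer}
Every degree-preserving derivation $D$ of $C_\mu$ is a scalar multiple of $E$.
\end{lem}
\begin{proof}
Fix $i$ and put $w=\prod_{j\ne i}f_j$. Let $R$ be the graded commutative algebra generated by an element $x$ of degree one, the coefficients of a monic polynomial $h(z)$ of degree $\mu_i-1$, and those of the $f_j$ with $j\ne i$, subject to
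$$h(z)w(z)=\frac{z^k-x^k}{z-x}.$$
The algebra $R$ is free over $\C[x]$, since it arises by base change from the free extension of the symmetric polynomials in $k-1$ variables by partially symmetric ones. We have $h(x)w(x)=kx^{k-1}$ in $R$. Setting $f_i=(z-x)h$ identifies $R/(x^k)$ with $C_\mu[x]/(f_i(x))$.

Apply $D$ to the coefficients in $f_iw=z^k$, and evaluate at $z=x$. This gives $(Df_i)(x)\,w(x)=0$ in $R/(x^k)$. Lift $(Df_i)(x)$ to $g\in R$ of degree $\mu_i$. Then $g\,w(x)$ has degree $k$ and lies in $(x^k)$, so it equals $\beta x^k$ for a scalar $\beta$. Multiplying by $h(x)$ and cancelling $x^{k-1}$, we obtain $kg=\beta xh(x)$.

On the other hand, $Ef_i=\mu_if_i-zf_i'$, so $(Ef_i)(x)=-xh(x)$ in $R/(x^k)$. Thus $Df_i-\beta_iEf_i$ vanishes at $x$, where $\beta_i=-\beta/k$. This polynomial has degree less than $\mu_i$, and $1,x,\dots,x^{\mu_i-1}$ is a basis of $R/(x^k)$ over $C_\mu$. Hence $Df_i=\beta_iEf_i$.

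Finally, the degree one coefficients $y_i$ of the $f_i$ satisfy the single linear relation $\sum y_i=0$. Applying $D$ gives $\sum\beta_iy_i=0$, so all $\beta_i$ are equal.
\end{proof}

\begin{lem}\label{LemFlag}
The ungraded algebra $C=C_{\mu^1}\otimes\cdots\otimes C_{\mu^r}$ determines the partitions $\mu^1,\dots,\mu^r$ up to order.
\end{lem}
\begin{proof}
Each factor is non-zero in degree one, so the $\Z^r$-grading of $C$ defines an $r$-dimensional torus $T$ in the linear algebraic group $\Aut(C)$. A derivation commuting with $T$ preserves each factor and its grading. By Lemma~\ref{LemDer}, it lies in the Lie algebra of $T$. So $T$ is a maximal torus.

Maximal tori are conjugate. Hence, if $C$ is isomorphic to a second such product $C'$, there is an isomorphism which matches the two tori. The induced isomorphism of character lattices matches the monoids generated by the weights of $C$ and of $C'$. Both monoids are $\N^r$, so this isomorphism permutes the coordinates. The factors of $C$ are the sums of the weight spaces along the coordinate axes. After reordering, they are therefore isomorphic to the factors of $C'$ as graded algebras.

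The Hilbert series of $C_\mu$ is
$$\prod_{d=1}^k(1-q^d)^{e_d},\qquad e_d=1-|\{i\,|\,\mu_i\ge d\}|.$$
The exponents in such a product are unique. Since $s\ge2$, we have $e_k=1$. So the series determines $k$, and then $\mu$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{ThmDer}]
The condition is sufficient by Proposition~\ref{PropKnown}(iii).

Suppose that $\cB$ and $\cB'$ are derived equivalent. Theorem~\ref{ThmVerma}(i) and Corollary~\ref{CorIso} provide the bijection between the atypical factors. By Proposition~\ref{PropKnown}(iii), we may then assume $\cB'_\at=\cB_\at$. Derived invariance of the centre and \eqref{eqZ} give
$$Z(\cB_\ty)\otimes Z(\cB_\at)\cong Z(\cB'_\ty)\otimes Z(\cB_\at).$$
By Lemmas~\ref{LemNil} and~\ref{LemCancel}, we have $Z(\cB_\ty)\cong Z(\cB'_\ty)$. Lemma~\ref{LemFlag} now yields a bijection between the typical factors under which the cores have the same non-zero values, counted with multiplicity. This is the relation $\sim$.
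\end{proof}

\begin{cor}
Two atypical integral blocks for general linear Lie superalgebras are derived equivalent if and only if their lattices $K(-)$ are isometric. If the core of such a block is non-zero at two or more points, then its derived equivalence class contains infinitely many pairwise inequivalent blocks.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{ThmVerma}(i), Corollary~\ref{CorIso} and Proposition~\ref{PropKnown}(iii). For the second, permutations of $\Z$ make the diameter of $\supp\gamma$ arbitrarily large, while equivalences preserve it by Theorem~\ref{ThmAb}.
\end{proof}

\end{document}
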